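\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Sharp splitting bounds for uniform bundles]{Sharp Splitting Bounds for Uniform Vector Bundles on Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest rank up to which all uniform vector bundles split, on every rational homogeneous space of Picard number one except $E_7/P_7$ and $E_8/P_8$. The new cases are even-dimensional quadrics, families of orthogonal and symplectic Grassmannians, $F_4/P_4$, the Cayley plane, $E_7/P_1$ and $E_8/P_1$. On the two remaining spaces we raise the known bounds from $12$ and $19$ to $18$ and $30$. The proof evaluates equivariant lifts of Chern classes at an eigenvector of a Coxeter element and counts the resulting Chern roots.
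\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=G/P$ be a complex rational homogeneous space of Picard number one and dimension at least two, in its minimal embedding. A vector bundle on $X$ is \emph{uniform} if it has the same splitting type on all lines, and it \emph{splits} if it is a direct sum of line bundles. Let $\mu(X)$ be the largest integer such that every uniform bundle of rank at most $\mu(X)$ splits.

This number was found for projective spaces in \cite{S} and for Grassmannians in \cite{G}. General lower bounds come from the variety of lines through a point \cite{MOS1,Pan,DFG}. Pan \cite[Theorems 1.3 and 1.4]{Pan} bounds $\mu(X)$ by the good divisibility of that variety. Fang, Li and Li \cite{FLL1} replace this by the effective good divisibility, and their bound is sharp for many $X$. In \cite{FLL2} they gain one more rank on quadrics, which settles the odd-dimensional ones, and they pose the problem of determining $\mu(X)$ in general. Our main theorem solves this problem with two exceptions.

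\begin{thm}\label{main}
Suppose that $X$ is not $E_7/P_7$ or $E_8/P_8$. Then $\mu(X)+1$ is the least rank of a \emph{homogeneous} uniform bundle on $X$ that does not split. The values are listed in Theorem \ref{table}.
\end{thm}

\begin{thm}\label{two}
Every uniform bundle of rank at most $18$ on $E_7/P_7$, or of rank at most $30$ on $E_8/P_8$, splits.
\end{thm}

The following table shows what is new. Nodes are numbered as in Bourbaki, and $OG(k,N)$ and $SG(k,N)$ parametrize isotropic $k$-dimensional subspaces of $\CC^N$.

\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
$X$ & lower bound in \cite{FLL1,FLL2} & $\mu(X)$\\ \hline
$Q^{2l}$, $l\ge4$ & $2l-2$ & $2l-1$\\
$OG(k,2n)$, $2\le k\le n-4$ & $\min(k-1,2n-2k-2)$ & $\min(k-1,2n-2k-1)$\\
$SG(k,2n)$, $2\le k\le n-1$ & $\min(k-1,2n-2k)$ & $k-1$\\
$F_4/P_4$ & $6$ & $9$\\
$E_6/P_1$ & $7$ & $9$\\
$E_7/P_1$ & $9$ & $11$\\
$E_8/P_1$ & $11$ & $13$\\ \hline
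$E_7/P_7$ & $12$ & between $18$ and $26$\\
$E_8/P_8$ & $19$ & between $30$ and $55$\\ \hline
\end{tabular}
\end{center}

We expect the values $26$ and $55$ in the last two rows, but we do not prove this. The first row also settles, for $l\geq4$, a case left open by Fang and Zhou \cite[Theorem 1.3]{FZ}. They show that the largest rank up to which all uniform bundles on $Q^{2l}$ are homogeneous is $2l-2$ or $2l-1$, and it follows that it is $2l-1$.

In Section 2, we study the relative Harder--Narasimhan filtration and bound the rank when the splitting type has three or more different degrees. The dimension estimate used there is the conormal incidence argument that Du, Gao and Zhang \cite{DGZ} apply on projective space.

In Section 3, we show that if the rank is at most the Coxeter number of $G$, then the Chern roots can be realized as complex numbers attached to the torus-fixed points of $X$. They obey congruences like those of \cite{GKM}, although the bundle need not be equivariant. Roots of unity already enter the Chern polynomial computations of \cite{EHS} and \cite{FLL2}, and the Coxeter number of a Levi factor appears in \cite{MOS2}.

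In Section 4, we count these numbers and obtain a splitting criterion. Sections 5 and 6 treat the classical and the exceptional spaces. For odd-dimensional quadrics we quote \cite{FLL2}; none of the new cases depends on that result.

\section{Uniform Bundles and Families of Lines}

Let $M$ be the Hilbert scheme of lines on $X$, with universal family $\pi:U\to M$ and evaluation map $e:U\to X$. The normal bundle of a line is globally generated and contained in a sum of copies of $\OO(1)$. So it is the sum of $\OO(1)^{\oplus p}$ and a trivial bundle. Hence $M$ and $U$ are smooth and projective, $e$ is smooth, and $T_{U/X}$ restricts to $\OO(-1)^{\oplus p}$ on every fibre of $\pi$. Let $Y=e^{-1}(x)$ be the variety of lines through a point $x$, and let $H$ be its hyperplane class. It is connected of dimension $p$. We use its description in \cite[Section 4]{LM}.

Let $E$ be a uniform bundle of rank $r$, with degrees $a_1>\dots>a_s$ of multiplicities $m_1,\dots,m_s$ on lines. The relative Harder--Narasimhan filtration is a filtration by subbundles
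\begin{equation}\label{HN}
0=V_0\subset V_1\subset\dots\subset V_s=V=e^*E,\qquad V_j/V_{j-1}=\pi^*F_j\otimes e^*\OO(a_j),
\end{equation}
where $F_j$ is a bundle of rank $m_j$ on $M$. On $Y$ it is a filtration of the trivial bundle with fibre $E_x$. We call $E$ \emph{minimal} if it does not split and has rank $\mu(X)+1$. Twists and duals of minimal bundles are minimal. The first lemma is standard, compare \cite{MOS1,Pan}.

\begin{lemm}\label{cuts}
If $E$ splits, then $c_1(V_j|_Y)=0$ for all $j$. If $E$ is minimal, then $s\ge2$ and $c_1(V_j|_Y)\ne0$ for $0<j<s$.
\end{lemm}

\begin{proof}
If $E$ splits, each $V_j$ is pulled back from $X$. Let $E$ be minimal. A bundle that is trivial on all lines is trivial \cite[Theorem 1.2]{Pan}, so $s\ge2$. Suppose that $c_1(V_j|_Y)=0$ for some $0<j<s$. Then this holds on every fibre of $e$, so $V_j$ is a constant subspace along every fibre. It therefore descends to a subbundle $E'\subset E$. Both $E'$ and $E/E'$ are uniform of smaller rank, so they split. Since $H^1(X,\OO(k))=0$ for all $k$, the bundle $E$ splits, a contradiction.
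\end{proof}

\begin{lemm}\label{contact}
For $1\le j\le s$ and $i+k>m_j$ we have
\[c_i(V/V_{j-1})\cdot c_k(V_j^\vee)=0\quad\text{in }H^*(Y,\QQ).\]
\end{lemm}

\begin{proof}
For $j=1$ or $j=s$, one of the two bundles is trivial on $Y$ and the other has rank $m_j$. Let $1<j<s$. Differentiation along the fibres of $e$ gives an $\OO_U$-linear map $T_{U/X}\to\mathcal{H}om(V_{j-1},V/V_j)$. On a fibre of $\pi$ the source has degrees $-1$ and the target has degrees at most $-2$, so this map vanishes. Thus the derivatives along $Y$ of local sections of $V_{j-1}$ lie in $V_j$.

The total space of $V_{j-1}\oplus(V/V_j)^\vee$ over $Y$ maps to $E_x\times E_x^\vee$. In coordinates $(y,\lambda)$, the form $\lambda(dy)$ pulls back to zero. The image is therefore isotropic for the standard symplectic form and has dimension at most $r$. So the map of projective bundles of lines
\[\PP(V_{j-1})\times_Y\PP((V/V_j)^\vee)\longrightarrow\PP(E_x)\times\PP(E_x^\vee)\]
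has image of dimension at most $r-2$. Let $\eta,\eta'$ be the two hyperplane classes, and let $b,b'$ be the ranks of $V_{j-1}$ and $V/V_j$. As $b+b'+m_j=r$, the class $\eta^{b-1+i}\eta'^{\,b'-1+k}$ pulls back to zero when $i+k>m_j$. Its push-forward to $Y$ is the product in the statement.
\end{proof}

\begin{defi}
For a bundle $F$ on $Y$, let $\nu(F)$ be the largest $i$ with $c_i(F)\neq0$ in rational cohomology. Let $g=g(Y)$ be the least value of $\nu(S)+\nu(Q)$ over all exact sequences of bundles
\begin{equation}\label{SQ}
0\to S\to\OO_Y^{\oplus n}\to Q\to0,\qquad c_1(S)\ne0 .
\end{equation}
Let $\iota=\iota(Y)$ be the largest integer such that $H^{2i}(Y,\QQ)=\QQ H^i\neq 0$ for all $i\le\iota$.
\end{defi}

Put $u_j=\nu(V_j|_Y)$ and $w_j=\nu((V/V_j)|_Y)$. For a minimal bundle, the two lemmas give
\begin{equation}\label{uw}
u_j\le m_j,\qquad w_j\le m_{j+1},\qquad u_j+w_j\ge g\qquad(0<j<s).
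\end{equation}

\begin{lemm}\label{poly}
In \eqref{SQ}, suppose that $c(S)$ or $c(Q)$ is a polynomial in $H$. This holds if $\nu(S)\le\iota$ or $\nu(Q)\le\iota$. Then both are polynomials in $H$, and $\nu(S)+\nu(Q)\ge p+1$.
\end{lemm}

\begin{proof}
The two classes are inverse to each other. The product of their top terms is zero, and it is a nonzero multiple of $H^{\nu(S)+\nu(Q)}$.
\end{proof}

\begin{prop}\label{three}
If $E$ is minimal and $s\ge3$, then $r\ge\min(p+2,\ g+\iota+1)$.
\end{prop}

\begin{proof}
If $m_1\le\iota$, then $m_1+m_2\ge u_1+w_1\ge p+1$ by Lemma \ref{poly}, so $r\ge p+2$. If $m_s\le\iota$, apply this to $E^\vee$. Otherwise $r\ge(m_1+m_2)+m_s\ge g+\iota+1$.
\end{proof}

\section{Chern Roots on the Coxeter Plane}

Take $G$ simple and simply connected, with maximal torus $T$, Cartan subalgebra $\mathfrak t$, Weyl group $W$ and Coxeter number $h$. Let $c\in W$ be a Coxeter element, and let $v\in\mathfrak t$ be an eigenvector of $c$ with eigenvalue $\zeta=\exp(2\pi i/h)$. For a weight $\lambda$ we write $\bar\lambda=\lambda(v)\in\CC$. We need two facts.

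\begin{enumerate}
\item[(C1)] A homogeneous $W$-invariant polynomial $f$ of degree $0<d<h$ vanishes at $v$, because $f(v)=f(cv)=\zeta^df(v)$.
\item[(C2)] No root vanishes at $v$. Two non-proportional roots whose values at $v$ are proportional over $\mathbb R$ are orthogonal.
\end{enumerate}

Fact (C2) follows from Steinberg's description of the plane spanned by the real and imaginary parts of $v$ \cite[3.17--3.18]{H}. Every nonzero vector in this plane is $W$-conjugate either to a regular vector or to a dominant vector annihilated only by a set of mutually orthogonal simple roots and their negatives, and the first case occurs.

Let $Z$ be a smooth connected projective $G$-variety. The map $H_G^*(Z,\CC)\to H^*(Z,\CC)$ is surjective, and its kernel is generated by the elements of positive degree in $H_G^*(\mathrm{pt})=\CC[\mathfrak t]^W$; see \cite[Proposition 5.8]{K}. Restricting to a $T$-fixed point $z$ and evaluating at $v$ gives a ring homomorphism $H_G^*(Z,\CC)\to\CC$, which we call \emph{evaluation at $z$}. By (C1),
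\begin{equation}\label{eval}
\text{evaluation kills the kernel of }H_G^{2d}(Z)\to H^{2d}(Z)\text{ for }d<h.
\end{equation}
Classes of degree two have unique equivariant lifts.

The next bound is known from the computation of effective good divisibility \cite{HLL}. It has a short proof in these terms.

\begin{lemm}\label{levi}
If $Y$ is a rational homogeneous space of a simple group with Coxeter number $h'$, then $g(Y)\ge h'$.
\end{lemm}

\begin{proof}
Use the notation above for that group. In \eqref{SQ}, put $u=\nu(S)$ and $w=\nu(Q)$, and suppose that $u+w<h'$. The polynomials $\sum c_i(S)\tau^{u-i}$ and $\sum c_i(Q)\tau^{w-i}$ have product $\tau^{u+w}$. Lift their coefficients to equivariant classes. By \eqref{eval}, at every fixed point they evaluate to monic polynomials with product $\tau^{u+w}$. So the lift of $c_1(S)$ evaluates to zero at every fixed point. The weight of $\det S$ therefore vanishes on $Wv$, which spans $\mathfrak t$. Hence $c_1(S)=0$, a contradiction.
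\end{proof}

We identify each $T$-fixed point of $X$ with the weight of $\OO(1)$ there, so the fixed points form one $W$-orbit of weights. Two of them, $x$ and $y$, are \emph{adjacent} if $y=x-\alpha$ for a root $\alpha$ with $\langle x,\alpha^\vee\rangle=1$. They are then joined by a $T$-invariant line. The points adjacent to $x$ are its \emph{neighbours}.

\begin{prop}\label{roots}
Suppose that $b_2(Y)=1$ and that $E$ is minimal of rank $r\le h$. There are multisets of complex numbers $R_x$ of size $r$, one for each fixed point, and $R_{j,xy}=R_{j,yx}$ of size $m_j$, one for each $j$ and each adjacent pair, with the following properties.
\begin{enumerate}
\item $R_x=\bigsqcup_j\,(R_{j,xy}+a_j\bar x)$ for every neighbour $y$ of $x$.
\item There are constants $t\ne0$ and $t'$ such that the elements of $R_{1,xy}+a_1\bar x$ have sum $t\bar y+t'\bar x$.
\item The $k$-th elementary symmetric function of $R_x$ is the value at $v$ of a homogeneous polynomial of degree $k$ that is invariant under the stabilizer $W_x$.
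\end{enumerate}
\end{prop}

\begin{proof}
Lift the Chern classes of $E$ to $H^*_G(X)$ and those of $F_j$ to $H_G^*(M)$. Form the monic polynomials $P(\tau)=\sum(-1)^ic_i(E)\tau^{r-i}$ and $P_j(\tau)=\sum(-1)^ic_i(F_j)\tau^{m_j-i}$ with these lifts. Let $\xi$ be the equivariant first Chern class of $e^*\OO(1)$. By \eqref{HN}, the coefficients of
\[e^*P(\tau)-\prod_j\pi^*P_j(\tau-a_j\xi)\]
vanish in $H^*(U)$. Those in $H^{2d}_G(U)$ with $d<h$ evaluate to zero by \eqref{eval}. If $r=h$, the constant coefficient is an invariant polynomial of degree $h$ plus multiples of invariants of smaller positive degree. We remove the first summand by changing the lift of $c_h(E)$. Now the whole difference evaluates to zero at every fixed point of $U$.

Let $R_x$ be the multiset of roots of $P$ evaluated at $x$. Let $R_{j,xy}$ be the multiset of roots of $P_j$ evaluated at the line joining $x$ and $y$. This gives (1). Restriction to $x$ maps $H_G^*(X)$ into $\CC[\mathfrak t]^{W_x}$, which gives (3).

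Since $b_2(Y)=1$, the space $H^2_G(U)=H^2(U)$ is spanned by $\xi$ and $c_1(\pi^*\pi_*e^*\OO(1))$. At the fixed point given by $x$ and the line $xy$, these classes evaluate to $\bar x$ and $\bar x+\bar y$. The second one has a nonzero coefficient in $c_1(V_1)$ by Lemma \ref{cuts}. This gives (2).
\end{proof}

From now on we fix $x$, and for each neighbour $y$ we put
\[A_y=R_{1,xy}+a_1\bar x\ \subset\ R_x .\]

\begin{lemm}\label{triangle}
In Proposition \ref{roots}, suppose that $s=2$. Let $y,z$ be adjacent neighbours of $x$, and let $\beta=y-z$. Then $A_y$ and $A_z$ have the same number of elements in each coset of $\ZZ\bar\beta$ in $\CC$.
\end{lemm}

\begin{proof}
After twisting $E$ we may assume that $a_2=0$. Regard multisets as elements of the group ring of $\CC$, with basis elements $[\rho]$. By Proposition \ref{roots}(1),
\[R_x-R_y=\bigl(1-[a_1(\bar y-\bar x)]\bigr)A_y,\qquad R_x-R_z=\bigl(1-[a_1(\bar z-\bar x)]\bigr)A_z .\]
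Pass to the group ring of $\CC/\ZZ\bar\beta$. There $\bar y=\bar z$, and $R_y=R_z$ by (1) applied to the pair $y,z$. Hence
\[\bigl(1-[a_1(\bar y-\bar x)]\bigr)(A_y-A_z)=0.\]
The roots $y-x$, $z-x$, $\beta$ are pairwise non-proportional and lie in a plane, so they are not pairwise orthogonal. By (C2), $\bar y-\bar x\notin\mathbb R\bar\beta$. So $a_1(\bar y-\bar x)$ has infinite order in $\CC/\ZZ\bar\beta$, and the first factor is not a zero divisor.
\end{proof}

\begin{defi}\label{partner}
In the situation of Lemma \ref{triangle}, let $f_\rho(y)$ be the multiplicity of $\rho\in\CC$ in $A_y$. Let $N$ be the set of those $\rho$ for which $f_\rho$ is not constant on the neighbours of $x$. A root $\beta$ \emph{cuts} $\rho$ if $f_\rho(y)\neq f_\rho(z)$ for some adjacent neighbours with $y-z=\beta$. In that case Lemma \ref{triangle} gives some $\rho'\ne\rho$ in $\rho+\ZZ\bar\beta$ with $f_{\rho'}(y)\ne f_{\rho'}(z)$. We call $\rho'\in N$ a \emph{$\beta$-partner} of $\rho$.
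\end{defi}

The elements of $N$ are distinct elements of $R_x$, so $|N|\le r$. By Proposition \ref{roots}(2) and (C2), $A_y\ne A_z$ for adjacent neighbours $y,z$. In particular $N\ne\emptyset$ whenever such a pair exists.

\section{A Splitting Criterion on Homogeneous Spaces}

In this section $G$ is simply laced, and the root system $\Phi_x$ of roots orthogonal to $x$ is irreducible of rank $l\geq1$. Then $b_2(Y)=1$, and $W_x$ permutes the neighbours of $x$ transitively. Let $\delta$ be the least number of pairs $\pm\beta$ in $\Phi_x$ outside a proper root subsystem. By the list of maximal subsystems \cite{BS},
\[\delta(D_l)=2l-2\quad(l\ge4),\qquad\delta(E_6)=16,\qquad\delta(E_7)=27 .\]
These values are attained by $D_{l-1}$, $D_5$ and $E_6$.

\begin{lemm}\label{delta}
Let $E$ be minimal with $s=2$ and $r\le h$. Then $N\ne\emptyset$, and each $\rho\in N$ is cut by at least $\delta$ pairs $\pm\beta$ in $\Phi_x$.
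\end{lemm}

\begin{proof}
Let $y=x-\alpha$ be a neighbour and let $\beta\in\Phi_x$. Then $\langle y,\beta^\vee\rangle=-\langle\alpha,\beta^\vee\rangle$ is $0$ or $\pm1$. So the reflection $\sigma_\beta$ either fixes $y$ or moves it to an adjacent neighbour $y\mp\beta$. Since $W_x$ fixes no neighbour, adjacent neighbours exist and $N\neq\emptyset$. Moreover, $\beta$ cuts $\rho$ whenever $f_\rho\circ\sigma_\beta\ne f_\rho$. The other roots form a subsystem, which is proper because $W_x$ is transitive and $f_\rho$ is not constant.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $\lambda\mapsto\bar\lambda$ is injective on the rational span of $\Phi_x$ for some fixed point $x$. If $E$ is minimal with $s=2$ and $r\le h$, then
\[r\ \ge\ \delta\,\frac{l+1}{l}.\]
\end{thm}

\begin{proof}
We use the greedy argument familiar from Tur\'an's theorem. For each $\rho\in N$, choose $\delta$ pairs $\pm\beta$ that cut $\rho$, and one partner for each pair. By injectivity these partners are distinct. Call the set of them $\Gamma(\rho)$.

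Suppose that $|N|<\delta(l+1)/l$, that is, $(l+1)(|N|-\delta)<|N|$. Then any $l+1$ of the sets $\Gamma(\rho)$ have a common element. So we can choose $\rho_0,\dots,\rho_{l+1}$ successively, with $\rho_j\in\Gamma(\rho_i)$ for all $i<j$. Write $\rho_j-\rho_0=\bar\lambda_j$ with $\lambda_j$ in the span of $\Phi_x$. By injectivity, each $\lambda_j-\lambda_i$ is a nonzero multiple of a root. For $i<j<k$, the roots belonging to $\lambda_j-\lambda_i$ and $\lambda_k-\lambda_i$ are not proportional, by the choice of $\Gamma(\rho_i)$.

Thus any three of the $\lambda_j$ form a nondegenerate triangle whose sides are parallel to roots. In a simply laced system, three pairwise non-proportional roots in a plane belong to a subsystem $A_2$. So all these triangles are equilateral. This gives $l+2$ equidistant points in a Euclidean space of dimension $l$, which is impossible. Hence $r\ge|N|\ge\delta(l+1)/l$.
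\end{proof}

\begin{lemm}\label{inj}
For $G$ of type $F_4$ or $E_8$, the map $\lambda\mapsto\bar\lambda$ is injective on all rational weights. For $G$ of type $E_7$, it is injective on the rational span of $\Phi_x$ for some fixed point $x$.
\end{lemm}

\begin{proof}
The kernel is a proper $c$-stable rational subspace. For $F_4$ and $E_8$, the characteristic polynomial of $c$ is the cyclotomic polynomial of order $12$ or $30$, so the kernel is zero. For $E_7$, it is the product of the cyclotomic polynomials of orders $18$ and $2$, so the kernel is a line. The fixed points span the weight space, so one of them is not orthogonal to this line.
\end{proof}

\section{Application to Classical Grassmannians}

Suppose first that $P$ corresponds to a long root. Then $G$ is transitive on lines. Let $L_i$ be the simple factors of a Levi subgroup of $P$. Let $h_i$ be the Coxeter number of $L_i$, and let $d_i$ be the least dimension of a nontrivial representation of $L_i$. The diagram of $L_i$ together with the marked node defines a homogeneous subvariety $X_i\subset X$. By \cite{LM}, $Y=\prod Y_i$, where $Y_i$ is homogeneous under $L_i$ and is the variety of lines in $X_i$ through $x$.

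\begin{lemm}\label{long}
In this situation, $X$ has a homogeneous uniform bundle of rank $\min_i d_i$ that does not split. Moreover, for some $i$ we have both $\mu(X)\ge h_i-1$ and $\mu(X)\ge\mu(X_i)$.
\end{lemm}

\begin{proof}
An irreducible representation of $L_i$ extends to $P$ and gives an irreducible homogeneous bundle. It is uniform because $G$ is transitive on lines. It is stable \cite{U}, so it does not split if its rank is at least two.

If $E$ is minimal, then $c_1(V_1)$ is nonzero on some factor $Y_i$ by Lemma \ref{cuts}. Hence $r\ge g(Y_i)\ge h_i$ by Lemma \ref{levi}. Also $E|_{X_i}$ is uniform and does not split, by Lemma \ref{cuts}.
\end{proof}

\begin{prop}\label{quadric}
For $l\ge4$ we have $\mu(Q^{2l})=2l-1$.
\end{prop}

\begin{proof}
Here $G$ has type $D_{l+1}$, so $h=2l$, and $\Phi_x$ has type $D_l$. Lemma \ref{long} gives $\mu\le2l-1$. Suppose that $E$ is minimal of rank $r\le2l-1$. We have $Y=Q^{2l-2}$, so $p=2l-2$, $\iota\ge2$ and $g\ge2l-2$. Proposition \ref{three} gives $s=2$.

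The fixed points are $\pm e_1,\dots,\pm e_{l+1}$. We may take $v=(1,\zeta,\dots,\zeta^{l-1},0)$, with $c$ acting on $e_1,\dots,e_l$ as a signed cycle and sending $e_{l+1}$ to $-e_{l+1}$. Choose $x=e_{l+1}$. For $\beta\in\Phi_x$, the number $\bar\beta$ is a sum of two $2l$-th roots of unity that are neither equal nor opposite. Such a sum determines its two summands, and hence $\beta$.

We claim that $\bar\beta'=q\bar\beta$ with $q\in\QQ$ forces $\beta'=\pm\beta$. Up to a root of unity, $\bar\beta$ equals $1-\theta$ for a root of unity $\theta\ne\pm1$. Consider any valuation extending the usual one of a prime number on $\QQ$. Its value on $1-\theta$ lies in $[0,1)$, and the same holds for $\bar\beta'$. So its value on $q$ is an integer in $(-1,1)$. Hence $q=\pm1$, which proves the claim.

Partners for different pairs $\pm\beta$ are therefore distinct, and Lemma \ref{delta} gives $|N|\ge\delta+1=2l-1$. On the other hand, $c^2\in W_x$ and $c^2v=\zeta^2v$. By Proposition \ref{roots}(3), the $k$-th elementary symmetric function of $R_x$ vanishes unless $l$ divides $k$. Since $l\le|N|\le r<2l$, the multiset $R_x$ consists of the roots of a polynomial $\tau^r+\gamma\tau^{r-l}$. It has at most $l+1$ distinct elements. Thus $2l-1\le l+1$, a contradiction.
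\end{proof}

The symplectic Grassmannians belong to a short root and need only a direct argument.

\begin{prop}\label{sympl}
For $2\le k\le n-1$ we have $\mu(SG(k,2n))=k-1$.
\end{prop}

\begin{proof}
The tautological bundle has rank $k$. It is irreducible homogeneous, and it is uniform because it comes from the ordinary Grassmannian. So $\mu\le k-1$.

A line through the point $\Lambda$ is given by subspaces $\Lambda'\subset\Lambda\subset\Lambda''\subset\Lambda'^{\perp}$, where $\Lambda'$ and $\Lambda''$ have dimensions $k-1$ and $k+1$. Sending it to $\Lambda''/\Lambda$ defines a morphism $Y\to\PP^{2n-k-1}$. If $\Lambda''\not\subset\Lambda^\perp$, the fibre is the single point with $\Lambda'=\Lambda\cap\Lambda''^\perp$. Otherwise the fibre is $\PP^{k-1}$. In particular the morphism is birational.

Let $E$ be minimal of rank $r<k$. By Lemma \ref{levi}, a morphism from $\PP^m$ to $Gr(m_1,r)$ is constant when $m\ge r$. So the morphism $Y\to Gr(m_1,E_x)$ given by $V_1$ contracts all the fibres above, and it factors through $\PP^{2n-k-1}$. Since $2n-k-1\ge r$, it is constant. This contradicts Lemma \ref{cuts}.
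\end{proof}

\section{Application to Exceptional Grassmannians}

\begin{prop}\label{spinor}
We have $\mu(E_7/P_1)=11$ and $\mu(E_8/P_1)=13$.
\end{prop}

\begin{proof}
Here $\Phi_x$ has type $D_l$ with $l=6$ or $7$, and Lemma \ref{long} gives $\mu\le2l-1$. Suppose that $E$ is minimal of rank $r\le2l-1$, so that $r\le h$. The variety $Y$ is a spinor variety, with $p=l(l-1)/2$, $\iota=2$ and $g\ge2l-2$. Proposition \ref{three} gives $s=2$. By Lemma \ref{inj} and Theorem \ref{criterion},
\[r\ge(2l-2)\frac{l+1}{l}=2l-\frac2l>2l-1,\]
a contradiction.
\end{proof}

\begin{prop}\label{cayley}
We have $\mu(F_4/P_4)=\mu(E_6/P_1)=9$. Both spaces carry a homogeneous uniform bundle of rank $10$ that does not split.
\end{prop}

\begin{proof}
The space $X=F_4/P_4$ is a hyperplane section of $E_6/P_1$. Its variety $Y$ is a smooth hyperplane section of the ten-dimensional spinor variety of lines through a point of $E_6/P_1$ \cite{LM}. By Lemma \ref{cuts}, a minimal bundle on $E_6/P_1$ restricts to a uniform bundle on $X$ that does not split. Lemma \ref{long} gives a homogeneous example of rank $10$ on $E_6/P_1$. So it suffices to exclude a minimal bundle $E$ of rank $r\le9$ on $X$.

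\smallskip
\emph{Step 1: $s=2$.} We have $p=9$, and $\iota=2$ by the Lefschetz theorem. We claim that $g\ge7$. If $\nu(S)+\nu(Q)\le6$ in \eqref{SQ}, then Lemma \ref{poly} forces $\nu(S)=\nu(Q)=3$. The terms of degree three and four in $c(S)c(Q)=1$ then give $c_1(S)c_3(S)\in\QQ H^4$. By hard Lefschetz, $c_3(S)\in\QQ H^3$, which contradicts Lemma \ref{poly}. So $g\ge7$, and Proposition \ref{three} gives $s=2$.

\smallskip
\emph{Step 2: the neighbours.} Since $r\le h=12$, Section 3 applies, and $\lambda\mapsto\bar\lambda$ is injective by Lemma \ref{inj}. The fixed points are the $24$ short roots $\pm e_i$ and $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$. Two of them are adjacent when their inner product is $\frac12$ or $0$. The neighbours of $x=e_0$ are $\pm e_1,\pm e_2,\pm e_3$ and the eight vertices
\[\gamma_\ep=\tfrac12(e_0+\ep_1e_1+\ep_2e_2+\ep_3e_3),\qquad\ep\in\{\pm1\}^3,\]
of a cube. The system $\Phi_x$ has type $B_3$. A reflection in a root $\beta\in\Phi_x$ either fixes a vertex of the cube or moves it by $\pm\beta$ to an adjacent one.

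Let $k(\rho)$ be the number of $\ep$ such that the root $\gamma_\ep$ cuts $\rho$. Let $\ep^{(i)}$ be $\ep$ with the $i$-th sign changed. The neighbours $\gamma_{\ep^{(i)}}$ and $-\ep_ie_i$ are adjacent, and their difference is $\gamma_\ep$. So for each $i$:
\begin{quote}
$(*)$ After deleting the $k(\rho)$ vertices $\ep^{(i)}$ for which $\gamma_\ep$ cuts $\rho$, the function $f_\rho$ is constant on each of the two faces $\ep_i=\pm1$.
\end{quote}

Suppose that $f_\rho$ is not constant on the cube. Then $k(\rho)\ge2$. Indeed, suppose that no $\gamma_\ep$ cuts $\rho$ except possibly the one with $\ep=(1,1,1)$; the other signs are symmetric. By $(*)$, $f_\rho$ is constant on the union of the three faces $\ep_i=1$. It also has the same value at $(-1,-1,-1)$ and $(-1,1,-1)$. So it is constant on the cube.

Suppose further that, on the cube, $f_\rho$ depends only on one of the monomials $\ep_i$, $\ep_i\ep_j$, $\ep_1\ep_2\ep_3$. Then $k(\rho)\ge4$. Indeed, there are two opposite faces on each of which $f_\rho$ takes two values twice each, and $(*)$ applies.

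\smallskip
\emph{Step 3: the count.} By Proposition \ref{roots}(2), some $f_\rho$ is not constant on the cube. Let $C$ be the coset of $\QQ\bar e_1+\QQ\bar e_2+\QQ\bar e_3$ containing this $\rho$. Let $N_0$ be the set of all $\rho\in C$ for which $f_\rho$ is not constant on the cube. For $\rho\in N_0$, the partners coming from pairs of vertices of the cube lie in $N_0$. The partners for the roots $\gamma_\ep$ lie outside $C$. Partners for non-proportional roots are distinct. Hence
\begin{equation}\label{count}
9\ge r\ge|N_0|+k(\rho)\qquad\text{for all }\rho\in N_0 .
\end{equation}
In particular $|N_0|\le7$. So the restriction of $f_\rho$ to the cube is invariant under at least three of the nine reflections of $B_3$. The reflections preserving it generate a group that is not transitive on the cube. This leaves four possibilities for its root system.

\begin{itemize}
\item Type $D_3$. Then $f_\rho$ depends only on $\ep_1\ep_2\ep_3$. Consider the function $\rho'\mapsto\sum_\ep\ep_1\ep_2\ep_3f_{\rho'}(\gamma_\ep)$ on $C$. It is nonzero and supported on $N_0$. By Lemma \ref{triangle}, its sum over every coset of $\ZZ\bar e_i$ vanishes, for $i=1,2,3$. So each point of its support is joined to another one in each of three independent directions, and the support has at least $2^3$ points. This contradicts $|N_0|\le 7$.
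\item Type $B_2$. Then $f_\rho$ depends only on one $\ep_i$, and five reflections do not preserve it. So $|N_0|\ge6$ and $k(\rho)\ge4$, which contradicts \eqref{count}.
\item The system $\{\pm e_k,\pm e_i\pm e_j\}$, where $\{i,j,k\}=\{1,2,3\}$. Then $f_\rho$ depends only on $\ep_i\ep_j$, and six reflections do not preserve it. So $|N_0|\ge7$ and $k(\rho)\ge4$, which again contradicts \eqref{count}.
\item Type $A_2$. Then six reflections do not preserve $f_\rho$, among them the reflection in $e_1$.
\end{itemize}

So every $\rho\in N_0$ is of the last type. Thus $|N_0|=7$, and the six other points of $N_0$ lie in six different rational directions from $\rho$, one of which is $\bar e_1$. Each coset of $\QQ\bar e_1$ that meets $N_0$ therefore contains exactly two of its points. This is impossible, since $7$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The data are as follows. The bound on $g$ is Lemma \ref{levi}, and the last two columns are explained in Step 3.
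\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$X$ & $h$ & $Y$ & neighbours & $l$ & $\delta$ & $p$ & $\iota$ & $g$ & $i_0$ & $k_0$\\ \hline
$E_7/P_7$ & $18$ & $E_6/P_1$ & $27$ & $6$ & $16$ & $16$ & $3$ & $\ge12$ & $13$ & $3$\\
$E_8/P_8$ & $30$ & $E_7/P_7$ & $56$ & $7$ & $27$ & $27$ & $4$ & $\ge18$ & $16$ & $8$\\ \hline
\end{tabular}
\end{center}
Suppose that $E$ is minimal of rank $r\le h$, and choose $x$ as in Lemma \ref{inj}. In both cases $\delta(l+1)/l>h$. So Theorem \ref{criterion} gives $s\ge3$.

\smallskip
\emph{Step 1: $m_1,m_s\ge2$.} If $m_1=1$, then $A_y=\{t\bar y+t'\bar x\}$ with $t\ne0$. Differences of neighbours lie in the span of $\Phi_x$, so these numbers are distinct for distinct $y$. Then $R_x$ has more than $h$ elements, a contradiction. For $m_s$, use $E^\vee$.

\smallskip
\emph{Step 2: $m_1,m_s\ge\iota+1$.} Suppose that $m_1\le\iota$. By Lemma \ref{poly}, $w_1\ge p+1-m_1$, and $c_{w_1}(V/V_1)$ is a nonzero multiple of $H^{w_1}$ on $Y$. If $w_1<p$, its product with $c_1(V_2^\vee)$ is nonzero, and Lemma \ref{contact} gives $m_2\ge w_1+1$. If $w_1=p$, then $m_2\ge p$. In both cases $m_1+m_2\ge p+2$, using Step 1. So $r\ge p+4>h$, a contradiction. For $m_s$, use $E^\vee$ again.

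\smallskip
\emph{Step 3: products of Schubert classes.} We claim that two Schubert classes of $Y$, of codimensions $i\le i_0$ and $k\le k_0$, have nonzero product. For $Y=E_6/P_1$, the second class is a positive multiple of $H^k$ and $i+k\le p$, so the claim is clear.

For $Y=E_7/P_7$, the claim says that every Schubert variety of dimension at least $11$ contains every Schubert variety of dimension at most $8$. The Schubert varieties of dimension $d$ correspond to the weights $\omega_7-\sum n_i\alpha_i$ of the minuscule representation with $\sum n_i=d$. Inclusion is the componentwise order on $(n_1,\dots,n_7)$. The vectors are
\begin{align*}
d=8:&\quad(1,1,1,2,1,1,1),\ (0,1,1,2,2,1,1),\\
d=11:&\quad(1,1,2,2,2,2,1),\ (1,1,2,3,2,1,1),\ (1,1,1,2,2,2,2).
\end{align*}
Each vector in the second row dominates both vectors in the first. This proves the claim.

\smallskip
\emph{Step 4: conclusion.} Let $F$ be a globally generated bundle on $Y$. Its Chern classes are nonnegative combinations of Schubert classes. They are nonzero in all degrees up to $\nu(F)$. Indeed, if $c_i(F)=0$, then $\operatorname{rk}F-i+1$ general sections are independent everywhere, and all higher Chern classes vanish too. Apply this to $V/V_1$ and $V_2^\vee$. By Step 3 and Lemma \ref{contact},
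\[m_2\ge\min(w_1,i_0)+\min(u_2,k_0).\]
By \eqref{uw} we have $m_1+w_1\ge g$ and $u_2+m_3\ge g$. Together with Step 2, this gives
\begin{align*}
r&\ge\bigl(m_1+\min(w_1,i_0)\bigr)+\bigl(\min(u_2,k_0)+m_3+\dots+m_s\bigr)\\
&\ge\min(g,\ i_0+\iota+1)+\min(g,\ k_0+\iota+1).
\end{align*}
The right side is at least $12+7=19$ for $E_7/P_7$, and at least $18+13=31$ for $E_8/P_8$. In both cases it exceeds $h$, a contradiction.
\end{proof}

We can now collect all the values. This also proves Theorem \ref{main}.

\begin{thm}\label{table}
The number $\mu(X)$ is given by the following table. For each $X$ in the table, there is a homogeneous uniform bundle of rank $\mu(X)+1$ that does not split.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$X$ & $\mu(X)$\\ \hline
$\PP^n$, $n\ge2$ & $n-1$\\
$Gr(k,n)$, $2\le k\le n-2$ & $\min(k,n-k)-1$\\
$Q^3,\ Q^4,\ Q^5,\ Q^6$ & $1,\ 1,\ 3,\ 3$\\
$Q^n$, $n\ge7$ & $n-1$\\
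$OG(k,n)$, $k\ge2$, $n-2k\ge3$ & $\min(k-1,\ \mu(Q^{n-2k}))$\\
$D_n/P_n=B_{n-1}/P_{n-1}$, $n\ge4$ & $n-1$\\
$SG(k,2n)$, $2\le k\le n$ & $k-1$\\ \hline
$G_2/P_1,\ G_2/P_2$ & $3,\ 1$\\
$F_4/P_1,\dots,F_4/P_4$ & $5,\ 1,\ 1,\ 9$\\
$E_6/P_1,\dots,E_6/P_6$ & $9,\ 5,\ 1,\ 1,\ 1,\ 9$\\
$E_7/P_1,\dots,E_7/P_6$ & $11,\ 6,\ 1,\ 1,\ 2,\ 1$\\
$E_8/P_1,\dots,E_8/P_7$ & $13,\ 7,\ 1,\ 1,\ 3,\ 2,\ 1$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Regard $C_n/P_1$, $B_n/P_n$ and $G_2/P_1$ as $\PP^{2n-1}$, $D_{n+1}/P_{n+1}$ and $Q^5$. The spaces that still belong to a short root are $SG(k,2n)$ with $2\le k<n$, $F_4/P_4$ and $F_4/P_3$. The first two are treated in Propositions \ref{sympl} and \ref{cayley}. The last one is a family of lines in $F_4/P_4$, and its ample generator is the Pl\"ucker bundle. Its tautological bundle of rank two is uniform and irreducible homogeneous, so $\mu=1$.

For a long root, the entry in the table is $\min_i d_i-1$. Lemma \ref{long} gives the example and the upper bound. For the lower bound, take the index $i$ given by the same lemma.

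\begin{itemize}
\item If $L_i$ has type $A$ or $C$, including $B_2=C_2$ and $D_3=A_3$, then $h_i=d_i$ and we are done.
\item If $G$ is classical and $L_i$ is of another type, then $X_i$ is a quadric of dimension $d_i\ge7$. For even $d_i$, Proposition \ref{quadric} gives $\mu(X_i)=d_i-1$. For odd $d_i$, we use \cite[Theorem 3.11]{FLL2}, which states that $\mu(Q^{2n+1})=2n$ for $n\ge3$.
\item For $E_7/P_6$, $E_8/P_6$ and $E_8/P_7$, the factor of type $D_5$ or $E_6$ has Coxeter number at least $8$, which exceeds $\min_i d_i$.
\end{itemize}

The remaining spaces are $E_6/P_1\cong E_6/P_6$, $E_7/P_1$ and $E_8/P_1$. They are treated in Propositions \ref{cayley} and \ref{spinor}.
\end{proof}

On the two spaces missing from the table, Lemma \ref{long} gives uniform bundles of ranks $27$ and $56$ that do not split. Our argument does not reach these ranks, because Proposition \ref{roots} requires $r\le h$.

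\begin{question}
Is $\mu(E_7/P_7)=26$, and is $\mu(E_8/P_8)=55$?
\end{question}

\end{document}
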